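# A short proof of the lower bound on the giant component of the barely supercritical hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes, van der Hofstad, Slade and Spencer proved that bond percolation on $\{0,1\}^n$ at $p=p_c+\varepsilon/n$, with $e^{-cn^{1/3}}\le\varepsilon\le1$, has a cluster of size at least $c_1\varepsilon2^n$ with high probability. We give a short proof that starts from the definition of $p_c$ and uses only Russo's formula and the bounded differences inequality. It needs no triangle condition, lace expansion, random walk estimate, Harper's theorem or union bound over partitions. It covers the larger range $\varepsilon\ge e^{-cn/\log^2n}$ and gives $c_1=1/6$.

## 1. Introduction

Consider the cube $\{0,1\}^n$. It has $V=2^n$ vertices and $nV/2$ edges, and we write $d$ for its graph distance. Under $\mathbb P_p$ each edge is open independently with probability $p$. Let $C(x)$ be the open cluster of $x$, let $\mathcal C_{\max}$ be a largest cluster, and put $\chi(p)=\mathbb E_p|C(0)|$.

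Fix $\lambda>0$. The function $\chi$ increases strictly and continuously from $1$ to $V$. So for large $n$ there is a unique $p_c$ with
$$\chi(p_c)=\lambda V^{1/3}.$$
The main theorem of Borgs, Chayes, van der Hofstad, Slade and Spencer [7] is the following.

**Theorem A.** *There are $c,c_1,\lambda_0>0$ such that, for all $0<\lambda\le\lambda_0$ and all $p=p_c+\varepsilon/n$ with $e^{-cn^{1/3}}\le\varepsilon\le1$,*
$$\mathbb P_p\big(|\mathcal C_{\max}|\ge c_1\varepsilon V\big)\to1\qquad\text{and}\qquad\chi(p)\ge(1+o(1))(c_1\varepsilon)^2V\qquad(n\to\infty).$$

### Previous results

Ajtai, Komlós and Szemerédi [2] found a giant component at $p=(1+\eta)/n$ for fixed $\eta>0$. Bollobás, Kohayakawa and Łuczak [4] extended this to $\eta\ge60(\log n)^3/n$. Krivelevich [12] gave a short account of the classical result. These arguments compare clusters with branching processes and measure $p$ from $1/n$. They do not give Theorem A, where $p-p_c$ may be smaller than every power of $1/n$.

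The proof of Theorem A in [7] spans three papers.

1. The triangle condition is proved for the cube by the lace expansion [6].
2. Under that condition, an analysis of the magnetization shows that the number of vertices in moderately large clusters has order $\varepsilon V$ and is concentrated [5].
3. These clusters are merged by sprinkling. This step uses Harper's isoperimetric theorem, families of disjoint paths and a union bound over partitions [7].

The strongest known result is due to van der Hofstad and Nachmias [10]. They prove that $|\mathcal C_{\max}|=(2+o(1))\varepsilon V$ with high probability whenever $V^{-1/3}\ll\varepsilon\ll1$. In [10, 11] they also replace the lace expansion by estimates on non-backtracking random walk and a precise bound on $p_c$. That route still passes through the triangle condition and the arguments of [5].

### What is new

The contribution of this paper is a short, self-contained proof of Theorem A that does not use the triangle condition. Throughout, put
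$$r=\Big\lfloor\frac n{16\log_2n}\Big\rfloor,\qquad\delta=e^{-r^2/(2n)}=\exp\big(-\Theta(n/\log^2n)\big).$$
Note that $n^{2r}\le V^{1/8}$ and $\delta=V^{-o(1)}$.

**Theorem 1.** *Fix any $\lambda>0$. For all sufficiently large $n$ we have $1/n\le p_c\le4/n$, and for every $p\in[p_c,1]$,*
$$\mathbb P_p\Big(|\mathcal C_{\max}|\ge\Big(1-\frac{p_c}p-6\delta\Big)V\Big)\ge1-V^{-1/9}.$$

**Theorem 1 implies Theorem A.** Let $p=p_c+\varepsilon/n$ with $180\delta\le\varepsilon\le1$. For any fixed $c>0$ and large $n$, this range contains the range of Theorem A. Since $p\le5/n$,
$$1-\frac{p_c}p-6\delta\ge\frac\varepsilon5-\frac\varepsilon{30}=\frac\varepsilon6 .$$
So $|\mathcal C_{\max}|\ge\varepsilon V/6$ with probability at least $1-V^{-1/9}$. By transitivity,
$$\chi(p)=\frac1V\sum_x\mathbb E_p|C(x)|\ge\frac1V\,\mathbb E_p|\mathcal C_{\max}|^2\ge(1-V^{-1/9})(\varepsilon/6)^2V .$$
Thus Theorem A holds with $c_1=1/6$ and with arbitrary $c$ and $\lambda_0$. ∎

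We do not recover the sharp constant or the full range of [10].

### Outline and sources

The proof has three steps.

1. The fact that $\chi(p_c)$ is large already puts a fraction of at least about $1-p_c/p$ of the vertices in large clusters (Lemma 3).
2. Large clusters can merge only a limited number of times as $p$ grows. So at some density just below $p$, distinct large clusters are rarely close to each other (Lemma 4).
3. Among subsets of the cube that are far from each other, one contains almost all the points (Lemma 5).

Lemma 3 is a finite-graph version of the sharpness argument of Duminil-Copin and Tassion [8], using the ghost field of Aizenman and Barsky [1]. Related bounds were obtained by other methods by Easo [9] and Vanneuville [14].

Lemma 4 adapts the uniqueness argument of Alon, Benjamini and Stacey for expanders [3, Section 2]. Their bound is useful only for clusters larger than $V^{1/2}$, which is too large for us. Choosing the density by the mean value theorem removes that restriction.

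Lemma 5 is classical concentration of measure. The use of bounded differences to count vertices in large clusters is also standard; see [12].

### The two tools

We identify a configuration with its set $\omega$ of open edges.

**Russo's formula.** For every real function $f$ of $\omega$ and every $0<p<1$,
$$(1-p)\frac d{dp}\mathbb E_pf=\sum_e\mathbb E_p\big[f(\omega\cup\{e\})-f(\omega)\big].\tag{R}$$
This is the chain rule, applied with a separate parameter for each edge.

**Bounded differences** [13]. Let $f$ be a function of $M$ independent random variables, and suppose that changing any one variable changes $f$ by at most $\Delta$. Then for $t>0$,
$$\max\big\{\mathbb P(f\ge\mathbb Ef+t),\ \mathbb P(f\le\mathbb Ef-t)\big\}\le\exp\Big(-\frac{2t^2}{M\Delta^2}\Big).\tag{B}$$

## 2. The order of $p_c$

**Lemma 2.** *For large $n$, $1/n\le p_c\le4/n$.*

*Proof.* At most $n(n-1)^{j-1}$ self-avoiding paths of length $j\ge1$ start at $0$. Hence, for large $n$,
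$$\chi(1/n)\le1+\sum_{j\ge1}(1-1/n)^{j-1}=n+1<\lambda V^{1/3}.$$

For the upper bound, start at any vertex $x$ and repeatedly follow an open edge that turns a $1$ into a $0$. A vertex with $j$ ones has $j$ candidate edges, and none of them has been examined before. So the walk reaches $0$ with probability at least
$$\prod_{j\ge1}(1-e^{-pj})\ge\exp\int_0^\infty\log(1-e^{-py})\,dy=e^{-\pi^2/(6p)}.$$
Sum over $x$ and use $\pi^2/24<\frac35\log2$. For large $n$ this gives
$$\chi(4/n)\ge Ve^{-\pi^2n/24}\ge V^{2/5}>\lambda V^{1/3}.\qquad∎$$

## 3. Many vertices lie in large clusters

**Lemma 3.** *For $0<s\le q<1$ and real $k\ge1$,*
$$\mathbb P_q\big(|C(0)|\ge k\big)\ge1-\frac sq-2\sqrt{\frac k{\chi(s)}} .$$

*Proof.* Work at a density $t\in[s,q]$ and write $\chi=\chi(t)$. For disjoint vertex sets $A$ and $B$, let $N(A,B)$ be the number of edges of the cube between them, open or not.

For a fixed vertex set $S\ni0$, let $C_S$ be the set of vertices joined to $0$ by an open path inside $S$. We claim that
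$$\chi\le\mathbb E_t|C_S|+t\chi\,\mathbb E_tN(C_S,S^c).\tag{1}$$
Condition on $C_S=K$. This event depends only on the edges inside $S$ that touch $K$. Let $z\in C(0)\setminus K$, take an open path from $0$ to $z$, and let $xy$ be the edge by which it leaves $K$ for the last time. Then $x\in K$, $y\notin S$, the edge $xy$ is open, and $y$ is joined to $z$ by an open path avoiding $K$.

For fixed $x\in K$, $y\notin S$ and $z$, these last two events and the event $\{C_S=K\}$ depend on disjoint sets of edges. So both occur with conditional probability at most $t\,\mathbb P_t(z\in C(y))$. Summing over $z$ and over the edges $xy$, and averaging over $K$, proves (1).

Now mark each vertex with probability $h\in(0,1]$, independently of everything else. Let $U$ be the set of vertices whose cluster contains no mark, and put $m(t)=\mathbb P_t(0\notin U)$.

The event $\{U=S\}$ says three things: $S$ has no mark, all edges between $S$ and $S^c$ are closed, and every vertex of $S^c$ is joined inside $S^c$ to a mark. It does not involve the edges inside $S$, so it is independent of $C_S$. On this event $C_S=C(0)$. Multiplying (1) by $\mathbb P_t(U=S)$ and summing over $S\ni0$ therefore gives
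$$(1-m)\chi\le\mathbb E_t\big[|C(0)|;\,0\in U\big]+t\chi\,\mathbb E_t\big[N(C(0),U^c);\,0\in U\big].\tag{2}$$

The first expectation in (2) equals $\mathbb E_t\big[|C(0)|(1-h)^{|C(0)|}\big]$. It is at most $1/h$, because $je^{-hj}\le1/h$ for all $j\ge0$.

For the second, opening an edge removes $0$ from $U$ exactly when $0\in U$ and the edge joins $C(0)$ to $U^c$. Applying (R) for each fixed set of marks shows that the second expectation equals $(1-t)m'(t)\le m'(t)$.

Dividing (2) by $\chi$ and using $\chi\ge\chi(s)$, we obtain
$$(tm)'=m+tm'\ge1-\frac1{h\chi(s)} .$$
Integrating over $[s,q]$ and dividing by $q$ gives
$$m(q)\ge1-\frac sq-\frac1{h\chi(s)} .$$
A cluster with fewer than $k$ vertices contains a mark with probability at most $hk$, so $m(q)\le\mathbb P_q(|C(0)|\ge k)+hk$. Take $h=(k\chi(s))^{-1/2}$. ∎

## 4. Distinct large clusters are rarely close

Fix a real $k\ge1$, and call a cluster *large* if it has at least $k$ vertices. Let $D(x,y)$ be the event that $x$ and $y$ lie in distinct large clusters.

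**Lemma 4.** *Let $1/n\le a<b\le1$. There is a $q\in(a,b)$ such that for all vertices $x\ne y$,*
$$\mathbb P_q(D(x,y))\le\frac{2\,n^{d(x,y)}}{kn(b-a)} .$$

*Proof.* By symmetry, $u(q)=\mathbb P_q(D(x,y))$ is the same for all adjacent pairs $x,y$. Let
$$\Phi=\sum_{\text{clusters }C}\min(|C|,k),\qquad\text{so that }0\le\Phi\le V.$$
Opening an edge never increases $\Phi$, and it lowers $\Phi$ by $k$ if the edge joins two distinct large clusters. By (R),
$$-\frac d{dq}\mathbb E_q\Phi\ge k\cdot\frac{nV}2\cdot u(q).$$
By the mean value theorem, the left side is at most $V/(b-a)$ for some $q\in(a,b)$. For this $q$,
$$u(q)\le\frac2{kn(b-a)} .$$

Now let $x=x_0,x_1,\dots,x_\ell=y$ be a shortest path in the cube. For $1\le j\le\ell$, let $F_j$ be the set of the $j-1$ edges of the path $x_0,\dots,x_{j-1}$.

Suppose $\omega\in D(x,y)$, and let $x_j$ be the first vertex of the path that lies in $C(y)$. Opening the edges of $F_j$ leaves $C(y)$ unchanged and joins $x_{j-1}$ to $C(x)$. Hence $\omega\cup F_j\in D(x_{j-1},x_j)$.

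For each fixed $j$, the law of $\omega\cup F_j$ is $\mathbb P_q$ conditioned on $F_j$ being open, an event of probability $q^{j-1}$. Since $q\ge1/n$,
$$\mathbb P_q(D(x,y))\le\sum_{j=1}^\ell\mathbb P_q\big(D(x_{j-1},x_j)\mid F_j\text{ open}\big)\le\sum_{j=1}^\ell n^{j-1}u(q)\le n^\ell u(q).\qquad∎$$

## 5. Separated sets

**Lemma 5.** *Let $G_1,\dots,G_J$ be vertex sets such that points in different sets are at distance greater than $r$. Then*
$$\max_i|G_i|\ge\sum_i|G_i|-2\delta V.$$

*Proof.* First let $A$ and $B$ be nonempty sets at distance greater than $r$. For a uniformly random vertex $x$, the function $f(x)=d(x,A)$ satisfies the hypothesis of (B) with $M=n$ and $\Delta=1$. It vanishes on $A$ and exceeds $r$ on $B$. So either $f\le\mathbb Ef-r/2$ on all of $A$, or $f\ge\mathbb Ef+r/2$ on all of $B$. Therefore
$$\min(|A|,|B|)\le e^{-r^2/(2n)}V=\delta V.\tag{3}$$

We may assume $\sum_i|G_i|>\delta V$. Let $i$ be the least index for which $A=G_1\cup\dots\cup G_i$ has more than $\delta V$ points. The sets before $G_i$ have at most $\delta V$ points in total. By (3), so do the sets after $G_i$. ∎

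## 6. Proof of Theorem 1

Let $n$ be large. None of the conditions on $n$ below depends on $p$. Lemma 2 gives the bounds on $p_c$, and in particular $np\ge1$.

If $p-\delta/n<p_c$, then $1-p_c/p<\delta$ and there is nothing to prove. So assume $p-\delta/n\ge p_c$.

Set $k=V^{1/4}$, and let $q$ be given by Lemma 4 with $a=p-\delta/n$ and $b=p$. Since $q<p$ and $|\mathcal C_{\max}|$ is increasing in $\omega$, it suffices to prove the stated bound under $\mathbb P_q$. Note that
$$\frac{p_c}q-\frac{p_c}p=\frac{p_c}q\cdot\frac{p-q}p\le\delta.\tag{4}$$

**Many vertices are in large clusters.** Let $L$ be the union of the large clusters. For large $n$ we have $2\sqrt{k/\chi(p_c)}=2\lambda^{-1/2}V^{-1/24}\le\delta$. So Lemma 3 with $s=p_c$, together with (4), gives
$$\mathbb E_q|L|\ge(1-p_c/p-2\delta)V.$$
Opening an edge adds to $L$ at most two clusters, each smaller than $k$. Hence (B) applies to $|L|$ with $M=nV/2$, $\Delta=2k$ and $t=\delta V$. It shows that
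$$|L|\ge(1-p_c/p-3\delta)V\tag{5}$$
except with probability at most $\exp(-\delta^2V^{1/2}/n)$.

**Few of them are near another large cluster.** Call $x$ *bad* if $D(x,y)$ occurs for some $y$ with $1\le d(x,y)\le r$. There are at most $n^r$ such $y$. By the choice of $q$,
$$\mathbb P_q(x\text{ is bad})\le\frac{2n^{2r}}{k\delta}\le2\delta^{-1}V^{-1/8}.$$
By Markov's inequality,
$$\#\{\text{bad vertices}\}\le\delta V\tag{6}$$
except with probability at most $2\delta^{-2}V^{-1/8}$.

**One cluster contains nearly all of them.** Since $\delta=V^{-o(1)}$, for large $n$ both (5) and (6) hold with probability at least $1-V^{-1/9}$. Suppose they do.

For each cluster $C$, take the set of vertices of $C\cap L$ that are not bad. By the definition of a bad vertex, points in different such sets are at distance greater than $r$. Together the sets have at least $(1-p_c/p-4\delta)V$ points. By Lemma 5, one of them has at least $(1-p_c/p-6\delta)V$ points, and it lies in a single cluster. ∎
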